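\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\def\rk{\mathrm{rk}}
\def\Sub{\mathrm{Sub}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{eexample}[theorem]{Example}
\newenvironment{example}{\begin{eexample}\rm}{\end{eexample}}
\newcommand{\qed}{\rule{2.5mm}{2.5mm}}
\newenvironment{proof}{\begin{trivlist}\item[]{\sc Proof:}\quad}{%
         \hfill\qed\end{trivlist}}

\title{Labelled well-quasi-order and forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs is labelled well-quasi-ordered if and only if it omits induced subgraphs of two explicit kinds, patterns and oscillations. This solves a problem of Duron, M\"ahlmann and Toru\'nczyk. Neither kind can be dispensed with. One example disproves the conjecture of Lopez that every hereditary class which is not labelled well-quasi-ordered existentially transduces all paths. A second shows that a class without patterns can have unbounded rank-width.
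\end{abstract}

\section{Introduction}\label{intro}

A class of graphs may have no infinite antichain under the induced subgraph order and yet acquire one when its vertices are labelled. The paths, with their ends marked, are the standard example. Pouzet \cite{Pouzet} began the study of the classes for which this does not happen. Daligault, Rao and Thomass\'e \cite{DRT} found that, in certain classes of bounded clique-width, long paths are the only obstruction. Lopez \cite[Conjecture 26]{Lopez} conjectured that every obstruction is a disguised path: a hereditary class with an infinite labelled antichain should existentially transduce all paths. Dumas and Lopez \cite{DL} proved this for classes of bounded clique-width.

Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} then showed that a hereditary class with no infinite $2$-labelled antichain has bounded clique-width. Their proof uses the \emph{patterns} of Brignall and Cocks \cite{BC}, but Brignall \cite{Brignall} showed that patterns are not the only obstructions. Two problems are left open in \cite{DMT}. The first is to characterise labelled well-quasi-order by forbidden induced subgraphs. The second is to decide whether the absence of patterns is enough to bound the rank-width.

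We shall give the characterisation, disprove the conjecture of Lopez, and answer the second question negatively. One step in our proof resembles an idea of Atkinson, Murphy and Ru\v skuc \cite{AMR}. They try to split an infinite permutation as a direct sum by repeatedly absorbing the terms that prevent the split. If the process does not stop then it traces out an oscillating sequence, and that sequence controls embeddings one term at a time. In Section \ref{osc} we prove a similar alternative for graphs, with direct sums replaced by cuts of least possible rank. Section \ref{main.section} proves the characterisation, and Sections \ref{adic} and \ref{intervals} contain the two counterexamples. The second of them also gives a permutation class of unbounded tree-width without the long path property.

The rest of this section fixes terminology and states the results that we shall quote.

Graphs are simple and, unless we say otherwise, finite. A class is \emph{hereditary} if it is closed under induced subgraphs. A sequence $q_1,q_2,\ldots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $q_i\le q_j$, and the quasi-order is \emph{wqo} if it has no infinite bad sequence. An \emph{embedding} of one graph in another is an isomorphism onto an induced subgraph. When vertices carry labels from a quasi-order we also require each label to be at most the label of its image. A class is \emph{$2$-wqo} if its members, labelled in all possible ways by a $2$-element antichain, are wqo under embedding. It is \emph{labelled wqo} if the same is true for every wqo of labels.

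Let $G$ have vertex set $V$ and adjacency matrix $M=(e(x,y))$ over $\mathrm{GF}(2)$. For disjoint $X,Y\subseteq V$ let $\rk(X,Y)$ be the rank of the submatrix $M[X,Y]$, and put $\rho(X)=\rk(X,V\setminus X)$. A \emph{decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. We write $X_v$ for the set of leaves at or below a node $v$. The \emph{width} of the decomposition is the greatest $\rho(X_v)$, and the \emph{rank-width} of $G$ is the least width of a decomposition. Bounded rank-width is equivalent to bounded clique-width \cite{OS}. A set $W\subseteq V$ is \emph{well-linked} if $\rho(Y)\ge\min(|W\cap Y|,|W\setminus Y|)$ for all $Y\subseteq V$.

\begin{theorem}\label{rw}
\begin{enumerate}
\item {\rm (See \cite[Theorem 5.2]{OS})} A graph of rank-width greater than $k$ has a well-linked set of size $k$.
\item {\rm (See \cite{GGW,Oum})} A graph of rank-width $k$ has a decomposition of width $k$ that is \emph{linked}: whenever $v$ is below $w$ and $X_v\subseteq Y\subseteq X_w$, some node $u$ on the path from $v$ to $w$ has $\rho(X_u)\le\rho(Y)$.
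\end{enumerate}
\end{theorem}

An \emph{$(m,r)$-pattern} is a graph on vertices $x_{ij}$, where $1\le i\le m$ and $1\le j\le r$, whose \emph{layers} $L_j=\{x_{1j},\ldots,x_{mj}\}$ satisfy the following conditions.
\begin{enumerate}
\item Each layer is a clique or an independent set.
\item Two non-consecutive layers have all possible edges between them, or none.
\item For each $j<r$ there is a relation $\sim$ among $=,\ne,<,\le,>,\ge$ such that $x_{ij}$ is adjacent to $x_{i',j+1}$ if and only if $i\sim i'$.
\end{enumerate}
A hereditary class is \emph{pattern-free} if, for some $m$ and $r$, it contains no $(m,r)$-pattern. The second part of the next result is the Separator Lemma of \cite{DMT}.

\begin{theorem}\label{dmt}{\rm (See \cite{DMT})} Let $\X$ be a hereditary class.
\begin{enumerate}
\item If $\X$ is $2$-wqo then it is pattern-free.
\item If $\X$ is pattern-free then there are an integer $k$ and a function $f$ with the following property. If $G\in\X$ and $W\subseteq V$ has at least $f(N)$ elements, then $V$ has a partition $P_1,\ldots,P_N$ in which every part meets $W$ and, for all $i$,
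\[\rk(P_1\cup\cdots\cup P_{i-1},\;P_{i+1}\cup\cdots\cup P_N)\le k.\]
\end{enumerate}
\end{theorem}

\section{Oscillations and sums}\label{osc}

A \emph{$k$-template} for a graph consists of a function $\lambda$ from its vertices to a set of $k$ \emph{letters}, and a function $F$ from ordered pairs of letters to $\mathrm{GF}(2)$. We abbreviate $F(\lambda(x),\lambda(y))$ to $F(x,y)$. A graph is a \emph{$k$-oscillation} if it has a $k$-template and an ordering $x_1,\ldots,x_n$ of its vertices such that, for $i<j$,
\[e(x_i,x_j)\ne F(x_i,x_j)\quad\mbox{if and only if}\quad j=i+1.\]
Graphs of this sort, with a periodic sequence of letters, underlie the periodic antichains of Atminas, Lozin and Moshkov \cite{ALM}. We call a hereditary class \emph{oscillation-free} if, for each $k$, it contains only finitely many $k$-oscillations.

\begin{example}
The $1$-oscillations are the paths and their complements. In particular the inversion graph of an increasing oscillating permutation is a $1$-oscillation.
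\end{example}

An embedding of one oscillation in another can advance by at most one step at a time, provided that it respects the template. A few marked vertices are enough to ensure this.

\begin{proposition}\label{necessary}
Every hereditary $2$-wqo class is oscillation-free.
\end{proposition}
\begin{proof}
Suppose that the class contains arbitrarily large $k$-oscillations. Given $n\ge2$, take one with $(2k+1)(n+2)$ vertices and divide it into $2k+1$ consecutive blocks of equal size. Some block contains neither the first nor the last occurrence of any letter. Remove the two end vertices of this block, leaving $x_1,\ldots,x_n$, and let $L$ be the set of their letters. For $a\in L$ let $p_a$ and $q_a$ be the first and last vertices of the whole oscillation with letter $a$. Let $H_n$ be the subgraph induced by the $x_i$, $p_a$ and $q_a$. We restrict attention to infinitely many $n$ for which $L$ and $F$ are the same.

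In $H_n$ give one label to $x_1$, $x_n$ and all the $p_a$ and $q_a$, and the other label to the remaining vertices. Since the class is $2$-wqo, some infinite subsequence of the $H_n$ forms a chain under labelled embeddings. Each embedding permutes the names of the $2|L|+2$ marked vertices. Two of the composite embeddings that start from the first member of the chain induce the same permutation. Hence there is an embedding $H_n\to H_{n'}$, with $n<n'$, that takes each marked vertex to its namesake. It takes $x_i$ to some $x'_{g(i)}$, where $g(1)=1$ and $g(n)=n'$.

Suppose that $x_i$ has letter $a$ and its image has letter $a'$. Their adjacencies to $q_c$ and $p_c$ show that $F(a,c)=F(a',c)$ and $F(c,a)=F(c,a')$ for all $c\in L$. So the embedding preserves $F$, as well as $e$, on the pair $(x_i,x_{i+1})$. These two functions disagree on that pair, and therefore $g(i+1)\le g(i)+1$. This gives $n'\le n$, a contradiction.
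\end{proof}

Given a template for $G$, we say that $G$ is a \emph{sum} at $Y\subseteq V$ if $e(x,y)=F(x,y)$ for all $x\in Y$ and $y\notin Y$. The following resembles the alternative in \cite{AMR}.

\begin{lemma}\label{alternative}
Let $G$ have a $k$-template and let $A\subseteq A'\subseteq V$. Either $G$ is a sum at some $Y$ with $A\subseteq Y\subseteq A'$, or $G$ has an induced $k$-oscillation, with this template, that begins in $A$ and ends outside $A'$.
\end{lemma}
\begin{proof}
For $x\ne y$ draw an arc from $x$ to $y$ if $e(x,y)\ne F(x,y)$. Then $G$ is a sum at the set $Y$ of vertices that can be reached from $A$. If $Y\not\subseteq A'$, take a shortest directed path $x_1,\ldots,x_n$ from $A$ to $V\setminus A'$. There is no arc from $x_i$ to $x_j$ when $j>i+1$, so the path induces an oscillation.
\end{proof}

If $A\subseteq Y\subseteq A'$ then $\rho(Y)\ge\rk(A,V\setminus A')$. In an oscillation-free class this bound is attained somewhere in every long chain of sets of the following kind.

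\begin{proposition}\label{chain}
Let $\X$ be oscillation-free. For every $k$ there is an integer $m=m(k)$ with the following property. Suppose that $G\in\X$, that $A_0\subseteq A_1\subseteq\cdots\subseteq A_m\subseteq V$, and that $\rk(A_i,V\setminus A_{i+1})\le k$ for all $i<m$. Then there are $i<j$ and a set $Y$ with
\[A_i\subseteq Y\subseteq A_j\quad\mbox{and}\quad\rho(Y)=\rk(A_i,V\setminus A_j).\]
\end{proposition}
\begin{proof}
Choose $n\ge1$ so that every $4^k$-oscillation in $\X$ has at most $n$ vertices. All the numbers $\rk(A_i,V\setminus A_j)$ with $i<j$ are at most $k$. By Ramsey's theorem, if $m$ is large enough we may pass to a subchain $A_0,\ldots,A_n$ in which they have a common value $d$.

Choose $B\subseteq A_0$ and $T\subseteq V\setminus A_n$, both of size $d$, with $M[B,T]$ invertible. Give each vertex $x$ the letter $(M[x,T],M[B,x])$ and put
\[F(x,y)=M[x,T]\;M[B,T]^{-1}\;M[B,y],\]
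with $F=0$ when $d=0$. This is a template with at most $4^k$ letters. If $Y\supseteq B$ and $Z\supseteq T$ are disjoint then, by elementary linear algebra, $\rk(Y,Z)=d$ if and only if $e$ and $F$ agree on $Y\times Z$.

In particular $e$ and $F$ agree on $A_i\times(V\setminus A_{i+1})$. So, in an oscillation with this template, the successor of a vertex of $A_i$ lies in $A_{i+1}$. An oscillation from $A_0$ to $V\setminus A_n$ would therefore have more than $n$ vertices. By Lemma \ref{alternative}, $G$ is a sum at some $Y$ between $A_0$ and $A_n$, and then $\rho(Y)=d$.
\end{proof}

\section{A characterisation of labelled well-quasi-order}\label{main.section}

We can now state our main result.

\begin{theorem}\label{main}
For a hereditary class $\X$ of graphs the following are equivalent:
\begin{enumerate}
\item $\X$ is $2$-wqo.
\item $\X$ is pattern-free and oscillation-free.
\item $\X$ has bounded rank-width and is oscillation-free.
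\item $\X$ is labelled wqo.
\end{enumerate}
\end{theorem}

The equivalence of 1 and 4 is due to \cite{DMT} together with \cite{DL}. What is new is condition 2, which mentions only forbidden induced subgraphs. The implication $3\Rightarrow4$ is close to a theorem of \cite{DL}, proved there with automata and gap embeddings. We shall obtain it directly from Proposition \ref{chain}.

The implication $4\Rightarrow1$ is trivial, and $1\Rightarrow2$ follows from Theorem \ref{dmt} and Proposition \ref{necessary}. The next lemma gives $2\Rightarrow3$.

\begin{lemma}\label{width}
A hereditary class that is pattern-free and oscillation-free has bounded rank-width.
\end{lemma}
\begin{proof}
Take $k$ and $f$ from Theorem \ref{dmt}, let $m=m(k)$, and put $N=m+2k+2$. Suppose that a graph in the class has rank-width greater than $f(N)$. It has a well-linked set $W$ of size $f(N)$, and hence a partition $P_1,\ldots,P_N$ as in Theorem \ref{dmt}. Proposition \ref{chain} applies to the sets
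\[A_i=P_1\cup\cdots\cup P_{k+1+i}\qquad(0\le i\le m)\]
and gives a set $Y$ between $A_0$ and $A_m$ with $\rho(Y)\le k$. But $Y$ contains $k+1$ of the parts and is disjoint from $k+1$ others. Every part meets $W$, so $W$ is not well-linked, a contradiction.
\end{proof}

For $3\Rightarrow4$ we use a version of the lemma on trees of Robertson and Seymour \cite{RS}; its use with linked decompositions follows \cite{GGW,Oum}. We include the short proof.

\begin{lemma}\label{trees}
Let $\preceq$ be a quasi-order on the nodes of a forest of finite rooted trees, and let each internal node have a \emph{priority} from a fixed finite linear order. Suppose that
\begin{enumerate}
\item the set of leaves is wqo;
\item $v\preceq w$ whenever $v$ is below $w$, they have the same priority, and no node between them has smaller priority;
\item a set of internal nodes is wqo whenever the set of their children is wqo.
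\end{enumerate}
Then the set of all nodes is wqo.
\end{lemma}
\begin{proof}
We use induction on the number of priorities that occur. If there are none then all nodes are leaves. Otherwise let $Z$ be the set of nodes of least priority. Suppose that a set $S$ of nodes is closed under descendants and that $S\cap Z$ is wqo. Then $S$ is wqo, for we may detach the nodes of $S\cap Z$ from their children, regard them as leaves, and apply the inductive hypothesis. It is therefore enough to prove that $Z$ is wqo.

If it is not, choose a bad sequence $z_1,z_2,\ldots$ in $Z$ in which each $z_i$ has as few descendants as possible, given its predecessors. Let $S$ be the set of proper descendants of the $z_i$. Suppose that $y_1,y_2,\ldots$ is a bad sequence in $S\cap Z$, with $y_j$ strictly below $z_{i(j)}$. Discarding an initial segment, we may assume that $i(1)$ is the least of the $i(j)$. Condition 2 gives $y_j\preceq z_{i(j)}$, and so $z_1,\ldots,z_{i(1)-1},y_1,y_2,\ldots$ is bad. This contradicts the choice of $z_{i(1)}$. Hence $S\cap Z$ is wqo, and so is $S$. Condition 3 now contradicts the badness of $z_1,z_2,\ldots$.
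\end{proof}

From now on $\X$ is oscillation-free and has rank-width at most $k$. Take an infinite sequence of non-empty graphs in $\X$, labelled by some wqo, and give each a linked decomposition of width at most $k$. We work in the resulting forest and write $\rho(v)$ for $\rho(X_v)$.

The \emph{line} $L(v)$ of a node $v$ consists of $v$ and those ancestors $w$ such that $\rho(w)=\rho(v)$ and $\rho(u)\ge\rho(v)$ for all $u$ between $v$ and $w$. If $w\in L(v)$ then $L(w)$ is the part of $L(v)$ from $w$ upwards. Let $v^+$ be the nearest proper ancestor of $v$ in $L(v)$, if there is one. Call $v$ \emph{old} if $v^+$ exists and
\[\rk(X_v,V\setminus X_{v^+})=\rho(v),\]
and \emph{new} otherwise. Let $h(v)$ be the number of new nodes in $L(v)$.

\begin{lemma}\label{new}
For every node $v$ we have $h(v)\le m(k)$.
\end{lemma}
\begin{proof}
Otherwise Proposition \ref{chain} gives new nodes $u,w\in L(v)$, with $u$ strictly below $w$, and a set $Y$ between $X_u$ and $X_w$ with $\rho(Y)=\rk(X_u,V\setminus X_w)$. The decomposition is linked, so $\rho(Y)\ge\rho(u)$. Since $X_{u^+}\subseteq X_w$ we have
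\[\rho(u)\ge\rk(X_u,V\setminus X_{u^+})\ge\rk(X_u,V\setminus X_w)\ge\rho(u).\]
Thus $u$ is old, a contradiction.
\end{proof}

To finish the proof of Theorem \ref{main} we attach to each node $v$ a matrix $C_v$, with rows indexed by $X_v$ and with $k$ columns, whose column space is that of $M[X_v,V\setminus X_v]$. We work down from the roots. If $v$ is new we take any such matrix. If $v$ is old we take the restriction of $C_{v^+}$ to the rows in $X_v$. This restriction has the column space of $M[X_v,V\setminus X_{v^+}]$, which is the required space because $v$ is old.

Write $v\preceq w$ if the labelled graph on $X_v$ has an embedding $g$ in the labelled graph on $X_w$ such that row $x$ of $C_v$ equals row $g(x)$ of $C_w$ for all $x$. Give an internal node $v$ the priority $(\rho(v),h(v))$, ordered lexicographically. By Lemma \ref{new} there are finitely many priorities. We check the three conditions of Lemma \ref{trees}.

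A leaf is described by its label and one vector of length $k$, so the leaves are wqo.

If $v$ and $w$ are as in condition 2 then $w\in L(v)$. Since $h(v)=h(w)$, every node of $L(v)\setminus L(w)$ is old. Hence $C_v$ is a restriction of $C_w$, and the inclusion map shows that $v\preceq w$.

Finally let $v$ have children $s$ and $t$. The columns of $M[X_s,X_t]$ lie in the column space of $C_s$, and its rows, transposed, lie in that of $C_t$. The columns of $C_v$, restricted to $X_s$ or to $X_t$, also lie in these respective spaces. So there are $k\times k$ matrices $R,P,P'$ with
\[M[X_s,X_t]=C_sRC_t^{\mathsf T},\qquad C_v|_{X_s}=C_sP,\qquad C_v|_{X_t}=C_tP'.\]
Suppose that $v'$ has children $s',t'$ and the same three matrices. If $s\preceq s'$ and $t\preceq t'$ then the union of the two embeddings shows that $v\preceq v'$. There are finitely many triples of matrices, and a product of two wqos is wqo, so condition 3 holds.

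It follows that the roots are wqo. The sequence of labelled graphs is therefore not bad, and Theorem \ref{main} is proved.

\section{Antichains without definable paths}\label{adic}

An \emph{existential transduction} colours a graph with a fixed finite set of colours, takes a fixed number of copies of it, and then defines the vertices and edges of a new graph by fixed existential first-order formulas. A class \emph{existentially transduces all paths} if one such transduction produces every finite path from suitably coloured members of the class. We now show that patterns can occur without this happening.

Let $\nu(d)$ be the exponent of $2$ in $d$. Let $\Gamma$ be the infinite graph whose vertices are the multiples of $3$, with $x$ adjacent to $y$ if and only if
\[\nu\bigl((x-y)^2-1\bigr)\mbox{ is odd}.\]
Let $\Y=\Sub(\Gamma)$ be the class of its finite induced subgraphs. The function $\nu$ also appears in the power graphs of Lozin, Razgon and Zamaraev \cite{LRZ}, but those graphs are built on an explicit path.

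\begin{theorem}\label{lopez}
The hereditary class $\Y$ is not $2$-wqo and does not existentially transduce all paths.
\end{theorem}

We use multiples of $3$ because they are dense in the ring $\Z_2$ of $2$-adic integers and no two of them differ by $1$. The adjacency rule defines $e(x,y)$ for all $x,y\in\Z_2$ with $x-y\ne\pm1$, and it has two properties that we use repeatedly.
\begin{enumerate}
\item[(a)] If $x-y\not\equiv\pm1\pmod{2^R}$ then $e(x,y)$ is determined by $x-y$ modulo $2^R$. In particular $e$ is locally constant.
\item[(b)] If $x-y=\pm1+\delta$, where $\delta$ is a non-zero multiple of $4$, then $e(x,y)\equiv\nu(\delta)+1\pmod2$.
\end{enumerate}
A \emph{ball} is a residue class of $\Z_2$ modulo $2^R$, for some $R\ge2$.

\begin{lemma}\label{haspatterns}
The class $\Y$ contains an $(m,r)$-pattern for all $m$ and $r$.
\end{lemma}
\begin{proof}
Take $N$ with $4^N>r$ and put
\[x_{ij}=j+4^{N+i}+2\cdot4^{N+m}j\qquad(1\le i\le m,\ 1\le j\le r).\]
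These numbers are distinct. If $|j-j'|\ne1$ then, by (a), $e(x_{ij},x_{i'j'})$ depends only on $j-j'$. Also $x_{i',j+1}-x_{ij}=1+\delta$, where $\delta\ne0$ and $\nu(\delta)$ is odd precisely when $i=i'$. By (b) these two numbers are adjacent precisely when $i\ne i'$. Now replace each $x_{ij}$ by a sufficiently close multiple of $3$.
\end{proof}

Hence $\Y$ is not $2$-wqo. However, an antichain has to visit every ball.

\begin{lemma}\label{ball}
For every ball $B$ the class $\Sub(\Gamma-B)$ is labelled wqo.
\end{lemma}
\begin{proof}
Let $B=b+2^R\Z_2$ with $b\in\Z$. Every vertex outside $B$ is uniquely of the form $b+a+2^Ru$, with $0<a<2^R$ and $u\in\Z$. Consider two vertices with coordinates $(a,u)$ and $(a',u')$. If $|a-a'|\ne1$ then $a-a'\not\equiv\pm1\pmod{2^R}$, so their adjacency is determined by $a$ and $a'$. If $|a-a'|=1$ then $u\ne u'$, and their adjacency is determined by the parity of $\nu(u-u')$.

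Join distinct integers $u,u'$ when $\nu(u-u')$ is odd. Every finite set of integers then induces a cograph, since the lowest binary digit on which its members disagree divides it into two parts with all or none of the edges between them. Represent a labelled member of $\Sub(\Gamma-B)$ by the cograph on its $u$-coordinates. Label each $u$ by the set of those $a$ for which $(a,u)$ is present, together with the labels of these vertices. These new labels form a wqo, and an embedding of the labelled cographs induces an embedding of the original graphs. The result follows because the cographs are labelled wqo (see \cite{AL}).
\end{proof}

Let $\varphi(x,y)$ be an existential formula in the language of graphs with finitely many colours. For a coloured graph $H$ let $\varphi(H)$ be the graph in which distinct vertices $x,y$ are joined when $H$ satisfies $\varphi(x,y)$ or $\varphi(y,x)$.

\begin{proposition}\label{diameter}
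For every $\varphi$ and $\Delta$ there is an integer $D$ such that, if $H$ is a coloured member of $\Y$ and $\varphi(H)$ has maximum degree at most $\Delta$, then every component of $\varphi(H)$ has diameter at most $D$.
\end{proposition}
\begin{proof}
Suppose not. For each $n\ge1$ take a coloured finite induced subgraph $H_n$ of $\Gamma$ such that $\varphi(H_n)$ has maximum degree at most $\Delta$ and has two vertices at distance $n$.

Since $\varphi$ is existential, there is a constant $q$ such that every edge $xy$ of $\varphi(H_n)$ is already defined in an induced subgraph with at most $q$ vertices. A list of the vertices of such a subgraph, without repetitions and beginning with $x,y$, will be called a \emph{certificate} for the edge. The \emph{type} of a list of distinct vertices is the coloured graph that it induces on its positions. Any list with the type of a certificate is itself a certificate. Our aim is to build new certificates from the entries of old ones.

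(I) \emph{For each ball $B$ and all large $n$, some edge of $\varphi(H_n)$ has no certificate disjoint from $B$.}

Otherwise $\varphi(H_n-B)$ has the same edges as $\varphi(H_n)$ for infinitely many $n$. In each of these graphs mark two vertices at distance $n$. By Lemma \ref{ball} there are $n<n'$ and an embedding of $H_n-B$ in $H_{n'}-B$ that preserves colours and marks. It takes certificates to certificates, so the two marked vertices of $\varphi(H_{n'})$ are at distance at most $n$, a contradiction.

(II) \emph{Limits of certificates.}

Let $c(B,n)$ be a certificate for an edge as in (I). There are countably many balls and finitely many types, and $\Z_2$ is compact. We may therefore restrict $n$ to a subsequence so that, for every $B$, the type of $c(B,n)$ is eventually some $\tau(B)$, and $c(B,n)$ converges to a list $c(B)$ in $\Z_2$. Some entry of $c(B)$ lies in $B$.

For each $t\in\Z_2$ choose a sequence of balls shrinking to $t$ along which $\tau(B)$ has a constant value $\tau(t)$ and $c(B)$ converges to a list $c(t)=(c_1(t),c_2(t),\ldots)$. Some entry of $c(t)$ equals $t$. For any prescribed accuracy there are arbitrarily small balls $B\ni t$ such that, for all large $n$, the certificate $c(B,n)$ has type $\tau(t)$ and approximates $c(t)$ to that accuracy.

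Let $S$ be the set of positions $s$ for which $o_s=c_s(t)-t$ is an ordinary integer. Choose $R$ so that
\[c_s(t)-c_{s'}(t)\not\equiv0,\pm1\pmod{2^R}\qquad(s\in S,\ s'\notin S).\]
As $t$ varies there are only countably many possibilities for the data consisting of $\tau(t)$, $S$, the $o_s$, $R$, and $c(t)$ modulo $2^R$. By the Baire category theorem the data are constant on a dense subset $T$ of some ball $B_0$. We fix these data and write $\tau$ for the type.

(III) \emph{The entries in $S$ can be spread out.}

Call a family $(t_s)_{s\in S}$ in $B_0$ \emph{good} if the numbers $t_s+o_s$ are distinct, no two of them differ by $1$, and their adjacencies are those prescribed by $\tau$. By (a) the good families form an open set. We show that it is non-empty.

Choose $N\ge2$ with $2^N>|o_s-o_{s'}|+1$ for all $s,s'\in S$. Take $t\in T$ and a certificate $c$ of type $\tau$ that is congruent to $c(t)$ modulo $2^N$. The integers $u_s=c_s-o_s$, for $s\in S$, are congruent to one another modulo $2^N$. Put $t_s=t+4^ju_s$, where $j$ is large; then $t_s\in B_0$. Compare
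\begin{align*}
c_s-c_{s'}&=(o_s-o_{s'})+(u_s-u_{s'}),\\
(t_s+o_s)-(t_{s'}+o_{s'})&=(o_s-o_{s'})+4^j(u_s-u_{s'}).
\end{align*}
For $s\ne s'$ the first difference is not $0$ or $\pm1$. The second is either equal to it or is an integer of large absolute value. The two differences give the same adjacency, by (b) if $|o_s-o_{s'}|=1$ and by (a) otherwise. So $(t_s)$ is good.

Since $T$ is dense in $B_0$, there is a good family in $T$. Moreover any one of its members can be replaced by infinitely many other elements of $T$, with the family remaining good.

(IV) \emph{Mixing certificates.}

Take a good family $(t_s)$ in $T$ and any $t\in T$. For large $n$ form a list in $H_n$ as follows. For each $s\in S$, take entry $s$ from a certificate of type $\tau$ that approximates $c(t_s)$. Take all the other entries from one certificate $c(B,n)$ of type $\tau$ that approximates $c(t)$.

If the approximations are close enough, this \emph{mixed list} has type $\tau$. Its colours are correct by construction. Two entries with positions in $S$ are distinct and have the correct adjacency, by goodness and (a). Two entries with positions outside $S$ come from the same certificate. For one entry of each kind, distinctness and adjacency are determined by the residues modulo $2^R$, and these are constant on $T$. So the mixed list is a certificate.

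Suppose that one of the first two positions lies in $S$, say the second. Give $t_2$ any $\Delta+1$ different admissible values and keep all the other entries of the mixed list fixed. The first entry then has $\Delta+1$ neighbours in $\varphi(H_n)$, which is impossible.

So neither of the first two positions lies in $S$. Choose $t\in T$ different from all the $t_s+o_s$. Choose a ball $B'\ni t$ that contains none of these numbers and none of the $c_s(t)$ with $s\notin S$. Take $B\subseteq B'$, and take the approximations so close that the mixed list avoids $B'$. It is then a certificate, disjoint from $B$, for the same edge as $c(B,n)$. This contradicts the choice of that edge.
\end{proof}

Theorem \ref{lopez} now follows. Suppose that an existential transduction, using $p$ copies, produces a path with $n$ vertices from a coloured $H\in\Y$. Join two distinct vertices of $H$ when some copy of one is adjacent, in the path, to some copy of the other. This relation is defined in $H$ by a fixed existential formula. The graph that it defines has maximum degree at most $2p$, and it has a component with at least $n/p$ vertices. By Proposition \ref{diameter}, $n$ is bounded.

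The example is as small as it can be. Let $H\in\Y$. By (a), once $R$ is large, every set of vertices of $\Gamma$ that meets all residue classes modulo $2^R$ contains a copy of $H$. So every proper hereditary subclass of $\Y$ lies in a finite union of classes $\Sub(\Gamma-B)$, and is labelled wqo by Lemma \ref{ball}.

We also note that $\Y$ is oscillation-free. For fixed $k$, the $k$-oscillations have rank-width at most $k+1$. If infinitely many lay in $\Y$, their hereditary closure would not be $2$-wqo, and so by \cite{DL} it would existentially transduce all paths. Thus patterns cannot be omitted from condition 2 of Theorem \ref{main}.

\section{Pattern-free classes of unbounded width}\label{intervals}

Our last example shows that Lemma \ref{width} fails if oscillations are allowed.

\begin{theorem}\label{unbounded}
There is a pattern-free hereditary class of bipartite graphs with unbounded rank-width.
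\end{theorem}

Consider a finite family of real intervals with distinct ends. Its \emph{end graph} has the ends as vertices. A left end $l$ is adjacent to a right end $r$ if $l<r$ and they do not belong to the same interval, and there are no other edges. Two intervals \emph{cross} if they meet and neither contains the other. We shall use families that have few crossings but are well connected. Related phenomena in circle graphs are studied by Hickingbotham, Illingworth, Mohar and Wood \cite{HIMW}.

Fix $t\ge2$. We construct words $w_1,\ldots,w_t$, in which certain disjoint pairs of adjacent letters are \emph{protected}. The word $w_1$ consists of $t$ copies of the letter $1$. To obtain $w_j$ from $w_{j-1}$, insert the letter $j$ after every letter that is not the first of a protected pair. Then, for each $i<j$, choose an occurrence of $i$ that is in no protected pair, and protect it together with the $j$ that follows it. Each letter occurs at least $t$ times, because a copy of it is inserted after each $1$ or after the protected partner of that $1$. Each letter takes part in at most $t-1$ protected pairs, so the choices can be made. The word $w_t$ has two properties:
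\begin{enumerate}
\item between consecutive occurrences of $j$ there are at most two occurrences of smaller letters;
\item any two different letters are adjacent somewhere.
\end{enumerate}

Write $w_t$ along the real line. Join each occurrence of $j$ to the next by an interval of \emph{level} $j$, shortened slightly so that intervals of the same level are disjoint. Call these the \emph{main} intervals. Just before each end of a main interval insert a \emph{tiny} interval that contains no other end. Call the whole family $\mathcal I_t$, and let $\mathcal Z$ be the hereditary closure of the end graphs of $\mathcal I_2,\mathcal I_3,\ldots$.

\begin{lemma}\label{largewidth}
The class $\mathcal Z$ has unbounded rank-width.
\end{lemma}
\begin{proof}
Let $U_t$ be the graph on the ends of the main intervals in which two ends are joined if they are consecutive among these ends, or belong to the same interval. It has maximum degree at most $3$. The ends of each level induce a connected subgraph, and by property 2 any two of these subgraphs are joined by an edge. So $U_t$ has a $K_t$ minor, and its tree-width is at least $t-1$. Graphs of bounded degree and bounded clique-width have bounded tree-width \cite{CO}, so the $U_t$ have unbounded clique-width.

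Colour the vertices of the end graph to show whether they are left or right, and main or tiny. The order on the main ends is then first-order definable. For left ends, $l<l'$ if and only if some tiny right end is adjacent to $l$ but not to $l'$; right ends are compared similarly. A left end $l$ precedes a right end $r$ if and only if there are a tiny right end adjacent to $l$ and a tiny left end adjacent to $r$ which are not adjacent to each other. Further, $l$ and $r$ belong to the same interval if and only if $l<r$ and they are not adjacent. Hence one first-order transduction produces all the $U_t$ from $\mathcal Z$. Such transductions preserve bounded clique-width \cite{CE}, and the lemma follows.
\end{proof}

Tiny intervals cross nothing. By property 1, a main interval crosses at most four intervals of smaller level. Consequently there cannot be five intervals that all cross five others, as we see by considering one of greatest level among the ten.

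Suppose that we have finitely many sequences of intervals from $\mathcal I_t$, each without repetitions and all indexed by $1,\ldots,m$. Call them \emph{uniform} if $m\ge10$ and the relative position of the ends of the $i$th term of one and the $j$th term of another (or of the same one) depends only on whether $i<j$, $i=j$ or $i>j$. By Ramsey's theorem, a given number of sufficiently long sequences become uniform when restricted to a suitable set of indices.

In uniform sequences, terms with different indices never cross, since one such crossing would give five intervals crossing five others. So each sequence is either \emph{disjoint} or \emph{nested}, and its left ends and its right ends form monotone sequences. Two sequences of ends, $(a_i)$ and $(b_i)$, are either \emph{separated}, meaning that all terms of one precede all terms of the other, or \emph{interleaved}, meaning that $b_i$ lies between $a_h$ and $a_j$ whenever $h<i<j$. Interleaving is an equivalence relation. The left and right ends of a disjoint sequence are interleaved, and those of a nested sequence are separated.

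\begin{lemma}\label{nested}
Let $(I_i)$ and $(J_i)$ be uniform and nested. If a sequence of ends of one is interleaved with a sequence of ends of the other, then their left ends are interleaved, and so are their right ends.
\end{lemma}
\begin{proof}
Reversing the indices if necessary, we have $I_1\supset I_2\supset\cdots$. Then $J_2$ has an end in $I_1\setminus I_3$, and $J_4$ has an end inside $I_3$. Terms with different indices do not cross, so $J_2\subset I_1$ and $J_4\subset I_3$. Since $J_2$ meets $J_4$, it meets $I_3$. It is not contained in $I_3$, so it contains $I_3$. Thus $I_1\supset J_2\supset I_3$, which gives the result.
\end{proof}

\begin{lemma}
For large $m$ the class $\mathcal Z$ contains no $(m,10)$-pattern.
\end{lemma}
\begin{proof}
Suppose that it does. By Ramsey's theorem we may assume that each layer consists entirely of left ends or entirely of right ends, and that the ten corresponding sequences of intervals are uniform. Consecutive layers have edges between them, so left and right layers alternate.

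If a left layer and a right layer are interleaved then they have both edges and non-edges between them, and so they are consecutive. If two consecutive layers are separated, they can have both edges and non-edges only by being the two sequences of ends of one nested sequence.

Divide the layers into maximal runs in which consecutive layers are interleaved. A run has at most three layers, since otherwise its first and fourth layers would contradict the previous paragraph. So there are four consecutive runs $R_0,R_1,R_2,R_3$, each joined to the next by a nested sequence. An end belongs to only one interval, so $R_2$ has at least two layers, and hence has layers of both kinds.

The nested sequences that join $R_0$ to $R_1$ and $R_1$ to $R_2$ have interleaved ends in $R_1$. By Lemma \ref{nested} their other ends are also interleaved. So the last layer of $R_0$ is interleaved with every layer of $R_2$. One of these is of the opposite kind and is not consecutive with it, a contradiction.
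\end{proof}

This proves Theorem \ref{unbounded}. The same intervals also answer a question about permutations. The \emph{tree-width} of a permutation is that of the graph which joins two terms when they are consecutive in position or in value. A permutation class has the \emph{long path property} if it contains monotone grid classes whose cell graphs are arbitrarily long paths. Here the cell graph joins two non-empty cells when they share a row or column with no non-empty cell between them. Jel\'\i nek, Opler and Pek\'arek \cite{JOP} showed that this property forces unbounded tree-width, and left the converse open.

\begin{corollary}
There is a permutation class of unbounded tree-width without the long path property.
\end{corollary}
\begin{proof}
Plot each interval $[l,r]$ of $\mathcal I_t$ as the point $(l,r)$, giving a permutation $\pi_t$. Let $\mathcal P$ be the class of all subpermutations of the $\pi_t$. In the graph of $\pi_t$, successive tiny intervals are adjacent, and each main interval is adjacent to the tiny intervals just before its two ends. So $U_t$ is a minor of this graph, and $\mathcal P$ has unbounded tree-width.

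Suppose that $\mathcal P$ contains a monotone grid class whose cell graph is a path of four cells, sharing rows and columns alternately. Take a member of it with many points in each cell, arranged so that the points of two cells alternate in their common row or column. After passing to subsequences we obtain four uniform sequences of intervals. Two of them have interleaved left ends precisely when their cells share a column, and interleaved right ends precisely when their cells share a row.

Neighbouring cells share only one of these. So their sequences are not both disjoint and, by Lemma \ref{nested}, are not both nested. Hence one of the two middle sequences is disjoint and has nested neighbours. An end sequence of one neighbour is then interleaved with an end sequence of the other. By Lemma \ref{nested} the two neighbours share a column, which is false.

In particular $\mathcal P$ omits a permutation, of length $n$ say. In a monotone grid class contained in $\mathcal P$ no row or column has $n$ non-empty cells, since these would give all permutations of length $n$. So if the cell graph is a long enough path then it turns many times. Deleting the cells at which it does not turn, and keeping four consecutive cells, gives a grid class of the kind just excluded.
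\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR} M.~D. Atkinson, M.~M. Murphy and N.~Ru\v skuc, Pattern avoidance classes and subpermutations, \emph{Electron. J. Combin.} 12 (2005), R60.

\bibitem{AL} A.~Atminas and V.~Lozin, Labelled induced subgraphs and well-quasi-ordering, \emph{Order} 32 (2015), 313--328.

\bibitem{ALM} A.~Atminas, V.~Lozin and M.~Moshkov, WQO is decidable for factorial languages, \emph{Inform. and Comput.} 256 (2017), 321--333.

\bibitem{Brignall} R.~Brignall, Hereditary pattern-free classes are not always 2-wqo, arXiv:2607.22921 (2026).

\bibitem{BC} R.~Brignall and D.~Cocks, A framework for minimal hereditary classes of graphs of unbounded clique-width, \emph{SIAM J. Discrete Math.} 37 (2023), 2558--2584.

\bibitem{CE} B.~Courcelle and J.~Engelfriet, \emph{Graph Structure and Monadic Second-Order Logic}, Cambridge University Press, 2012.

\bibitem{CO} B.~Courcelle and S.~Olariu, Upper bounds to the clique width of graphs, \emph{Discrete Appl. Math.} 101 (2000), 77--114.

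\bibitem{DRT} J.~Daligault, M.~Rao and S.~Thomass\'e, Well-quasi-order of relabel functions, \emph{Order} 27 (2010), 301--315.

\bibitem{DL} M.~Dumas and A.~Lopez, Well-quasi-ordered classes of bounded clique-width, \emph{LICS 2026}, LIPIcs 380, 38:1--38:24; arXiv:2601.18571.

\bibitem{DMT} J.~Duron, N.~M\"ahlmann and S.~Toru\'nczyk, Hereditary 2-WQO graph classes have bounded clique-width, arXiv:2607.10939 (2026).

\bibitem{GGW} J.~F. Geelen, A.~M.~H. Gerards and G.~Whittle, Branch-width and well-quasi-ordering in matroids and graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.

\bibitem{HIMW} R.~Hickingbotham, F.~Illingworth, B.~Mohar and D.~R. Wood, Treewidth, circle graphs, and circular drawings, \emph{SIAM J. Discrete Math.} 38 (2024).

\bibitem{JOP} V.~Jel\'\i nek, M.~Opler and J.~Pek\'arek, Long paths make pattern-counting hard, and deep trees make it harder, \emph{IPEC 2021}, LIPIcs 214.

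\bibitem{Lopez} A.~Lopez, Labelled well quasi ordered classes of bounded linear clique-width, preprint (2024). The conjecture is restated in \cite{DL}.

\bibitem{LRZ} V.~Lozin, I.~Razgon and V.~Zamaraev, Well-quasi-ordering versus clique-width, \emph{J. Combin. Theory Ser. B} 130 (2018), 1--18.

\bibitem{Oum} S.~Oum, Rank-width and well-quasi-ordering, \emph{SIAM J. Discrete Math.} 22 (2008), 666--682.

\bibitem{OS} S.~Oum and P.~Seymour, Approximating clique-width and branch-width, \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{Pouzet} M.~Pouzet, Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

\bibitem{RS} N.~Robertson and P.~D. Seymour, Graph minors. IV. Tree-width and well-quasi-ordering, \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

\end{thebibliography}

\end{document}
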